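\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\oo}{\mathfrak o}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\St}{\mathcal S}
\newcommand{\hh}{\mathsf h}
\newcommand{\gen}{\mathsf g}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\sq}{\phantom{1}\hfill$\square$}

\begin{document}
\title{Ideal classes of orders and their growth exponents}
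\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal exponent in Landau's class number bound for
arbitrary orders, with all ideal classes counted, invertible or not.
An order $R$ in a number field of degree $n\ge 2$ has
$O(|\disc R|^{\beta_n/2+\ep})$ ideal classes, where
$\beta_n=\lfloor n^2/4\rfloor/(n-1)$, and this exponent cannot be
lowered in any number field. The classical value $1/2$ is therefore
correct only for $n\le 3$. When $n$ is large compared with $r$, we also
find the optimal exponents for the numbers of genera and of isomorphism
classes of $R$-lattices of rank $r$. This is a sharp form of the
Jordan--Zassenhaus theorem for such orders.
\end{abstract}

\maketitle

{\footnotesize
\centerline{{\bf MSC} (2010): 11R29, 11R54, 11R65, 13C14, 16G30}}

\tableofcontents

\section{\sc Introduction}

\subsection{\bf Overview, ideal classes}
Let $E$ be a number field of degree $n\ge 2$, with ring of integers
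$\OO_E$ and class number $h_E$. Landau \cite{Lan} proved that
$h_E\ll|\disc E|^{1/2+\ep}$. For an order $R\subset\OO_E$, the
fractional $R$-ideals up to multiplication by $E^*$ form the
{\sf\em ideal class monoid} of $R$. Its cardinality $\hh(R)$ is also
the number of embeddings $R\to M_n(\Z)$ up to conjugation by
$GL_n(\Z)$. It is finite by the Jordan--Zassenhaus theorem. How large
can it be?

Theorem \ref{thm:main} answers this in every degree. Let
$\ind R=|\OO_E/R|$. Then
$$
\hh(R)\ll_{n,\ep}h_E\,(\ind R)^{\beta_n+\ep}
\quad\text{for}\quad
\beta_n=\frac{\lfloor n^2/4\rfloor}{n-1},
$$
and $\beta_n$ is optimal for {\sf\em every} $E$. In terms of the
discriminant of $R$, the optimal exponent is $\beta_n/2$:
$$
\begin{array}{c|ccccccc}
n&2&3&4&5&6&7&8\\ \hline
\beta_n/2&1/2&1/2&2/3&3/4&9/10&1&8/7
\end{array}
$$

{\bf Prior results.}
The structure of this monoid was studied in \cite{DTZ}. Marseglia
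\cite{Ma1,Ma2} gave algorithms for computing it, and described it when
all ideals have at most $3$ generators. For monogenic orders the local
problem is that of orbital integrals for $GL_n$, which were estimated
by Yun \cite{Yun}.

The closest work is that of Cho, Hong and Lee \cite{CHL1}. They bound
$\hh(R)$ by $h_E$ times a product of local lattice counts, and make the
bound explicit for quadratic and cubic monogenic orders and for Bass
orders. See \cite{CHL2,CHL3} for exact formulas in the Bass and cubic
cases. Our Corollary \ref{cor:rankone} bounds these local counts for
all orders. To the best of our knowledge, the optimal exponent for
arbitrary orders was not known for any $n\ge 4$.

\subsection{\bf Genera and higher ranks}
Let $\hh_r(R)$ be the number of isomorphism classes of finitely
generated torsion-free $R$-modules of rank $r$, called
{\sf\em $R$-lattices}; thus $\hh_1=\hh$. Let $\gen_r(R)$ be the number
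of their {\sf\em genera}, the classes under isomorphism over all
$R\otimes\Z_p$. For $r=1$ these are the weak equivalence classes of
\cite{DTZ,Ma1}. We set
\begin{equation}\label{gamma}
\gamma_{n,r}=\frac{\lfloor n^2r^2/4\rfloor-nr^2+1}{n-1},
\qquad\text{so that}\quad \gamma_{n,1}=\beta_n-1.
\end{equation}
Theorem \ref{thm:ranks} states that, for $n\ge 40000\,r$, the optimal
exponents of $\ind R$ are $\gamma_{n,r}$ for $\gen_r(R)$ and
$\gamma_{n,r}+1$ for $\hh_r(R)$.

This is harder than Theorem \ref{thm:main}, because it counts orbits of
lattices. One has to show that lattices with extra endomorphisms, which
have short orbits, are rare. We prove that the number of extra
endomorphisms has a small $8$th moment, and combine this with the count
of $R$-lattices by H\"older's inequality.

\subsection{\bf Concluding remarks}
Lemma \ref{lem:red} adapts the double counting of standard modules with
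chosen elements from the reduction formulas of Cherednik
\cite[Sections 4.3, 4.5]{Ch}; compare also \cite{Yun}. We need it as an
inequality valid for all orders, ranks and residue fields, and we prove
it in that form.

The lower bounds come from Grassmannians of ideals. Such families are
classical in the theory of compactified Jacobians of non-planar curves;
see \cite{AIK,Re}. To prevent the global units from identifying too
many of these ideals, we use moduli with a small Carmichael function,
an idea due to Erd\H{o}s \cite{Er}.

{\bf What remains open.}
We do not determine the exponents for $\gen_r$, or for $\hh_r$ with
$r\ge2$, when $n<40000\,r$. This threshold was not optimized, but some
restriction is necessary. Indeed $\gamma_{3,1}=0$, whereas the cubic
order $\Z+p^2\OO_E$ has more than $p$ overorders, all in different
genera.

\subsection{\bf Summary of main results}
\ \

(1) The optimal bound for the ideal class monoid of an arbitrary order,
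in every degree and every field: Theorem \ref{thm:main},(i,ii).

(2) The optimal bound, in every degree, for the number of genera of
ideals with a given multiplier ring: Theorem \ref{thm:main},(iii).

(3) The optimal bounds for genera and isomorphism classes of lattices
of rank $r$ when $n\ge 40000\,r$: Theorem \ref{thm:ranks}.

(4) The corresponding local upper bounds, uniform in the residue field
and valid for any ramification: Corollary \ref{cor:rankone} and Theorem
\ref{thm:local}.

\section{\sc Standard lattices}\label{sec:std}

\subsection{\bf Profiles}
In Sections \ref{sec:std} and \ref{sec:end}, $\oo$ is a complete
discrete valuation ring with uniformizer $\pi$ and residue field
$\F_q$. Next, $\OO=\prod_j\OO_j$ is a product of discrete valuation
rings, which is an $\oo$-algebra free of rank $n\ge2$. We fix $r\ge1$
and put
$$
\Om=\OO^r,\qquad \A=M_r(\OO),\qquad N=nr.
$$
Lengths $\ell(\cdot)$ are over $\oo$. The constants in $\ll$ and $O(1)$
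depend only on $n$ and $r$.

The {\sf\em profile} of a finite $\oo$-module $Q$ is the non-increasing
sequence $\dim_{\F_q}\pi^iQ/\pi^{i+1}Q$ for $i\ge0$. Its sum is
$\ell(Q)$. Passing to a submodule or a quotient does not increase any
of its terms.

We will use the formula of Birkhoff \cite{Bi}; see also
\cite[Section 1.4]{Bu}. Let $Q$ have profile $(\mu_i)$. The number of
submodules of $Q$ of profile $b=(b_i)$ equals the number of submodules
with quotient of profile $b$. It vanishes unless $b_i\le\mu_i$ for all
$i$, and then it is
$$
\prod_{i\ge0}q^{\,b_{i+1}(\mu_i-b_i)}
\genfrac{[}{]}{0pt}{}{\mu_i-b_{i+1}}{b_i-b_{i+1}}_q .
$$
A $q$-binomial coefficient lies between its leading term and $4$ times
that term, and at most $\mu_0$ of them differ from $1$ here. So this
number lies between
\begin{equation}\label{birk}
q^{\sum_i b_i(\mu_i-b_i)}\quad\text{and}\quad
4^{\mu_0}\,q^{\sum_i b_i(\mu_i-b_i)}.
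\end{equation}

By a {\sf\em lattice} we mean here an $\oo$-submodule $L\subset\Om$ of
finite index; its profile is that of $\Om/L$. The lattices of profile
$b$ form one orbit of $\operatorname{Aut}_\oo(\Om)=GL_N(\oo)$. Their
number $T_b$ satisfies
\begin{equation}\label{total}
q^{\sum_i b_i(N-b_i)}\le T_b\le 4^Nq^{\sum_i b_i(N-b_i)}.
\end{equation}

A lattice is {\sf\em standard} if $\OO L=\Om$. Its image in
$\Om/\pi\Om$ then has dimension at least $r$, so $b_i\le N-r$ for all
$i$.

\subsection{\bf Reduction inequality}
For small $q$, a standard lattice may contain no $\OO$-basis of $\Om$.
An example is the preimage in $\Z_2^3$ of the even-weight code. We
therefore use approximate bases. Let
$$
U=\{v\in\A\ \mid\ |\Om/v\Om|\le(2N)^{2N}\},\qquad
\kappa(v)=\ell(\Om/v\Om).
$$
Thus $q^{\kappa(v)}\ll1$ for $v\in U$.

\begin{lemma}\label{lem:red}
For any set $\mathcal X$ of standard lattices of profile $b$,
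$$
|\mathcal X|\ \le\ 2\,q^{\,r\sum_i b_i}\ \max_{v\in U}\
\bigl|\{L\in\mathcal X\mid v\,\oo^r\subset L\}\bigr|.
$$
\end{lemma}

{\it Proof.}
Let $L$ be standard. Choose the columns $v_1,\ldots,v_r$ of $v$ in $L$,
independently and according to Haar measure. We claim that $v\in U$
with probability at least $1/2$.

Fix $j$. Let $I_i\subset\OO_j$ be the ideal generated by the $j$-th
components of $\det(v_1,\ldots,v_i,x_{i+1},\ldots,x_r)$ for all
$x_{i+1},\ldots,x_r\in L$. Then $I_0=\OO_j$, and $I_r$ is generated by
$\det v$. Given $v_1,\ldots,v_{i-1}$ with $I_{i-1}\neq0$, a suitable
choice of the last $r-i$ columns gives an $\oo$-linear map
$\psi:L\to I_{i-1}$ whose image contains a generator of $I_{i-1}$.
Since $\psi(v_i)\in I_i$, we have $I_i\ne I_{i-1}$ with probability at
most $1/q$, and $I_i\subset\pi^kI_{i-1}$ with probability at most
$q^{-k}$.

There are at most $N$ pairs $(i,j)$. If $q\ge2N$, then $\det v$ is a
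unit with probability at least $1/2$. If $q<2N$, take $k$ with
$2N\le q^k\le4N^2$. Then $\det v$ divides $\pi^{kr}$ with probability
at least $1/2$, and in that case $|\Om/v\Om|\le q^{kN}\le(2N)^{2N}$.
This proves the claim.

Give $\A$ volume $1$. By the claim, the set
$\{v\in U\mid v\,\oo^r\subset L\}$ has volume at least
$\frac12q^{-r\sum b_i}$. Now sum over $L\in\mathcal X$ and exchange the
sum with the integral over $U$. \sq

\medskip
{\bf Lattices over orders.}
Let $R\subset\OO$ be an $\oo$-subalgebra of finite colength $\de$, and
let $(\la_i)$ be the profile of $\OO/R$. Then
$$
\textstyle\sum_i\la_i=\de,\quad\text{and}\quad
\la_i\le n-1\ \text{ because } 1\in R\setminus\pi\OO.
$$
Let $\St(R)$ be the set of standard $R$-invariant lattices, and
$\St_b(R)$ the subset of those of profile $b$. Any $L\in\St(R)$
contains $\pi^\de\OO L=\pi^\de\Om$. So at most $(\de+1)^N$ profiles
occur.

\begin{proposition}\label{prop:count}
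One has\, $|\St_b(R)|\ll q^{\sum_i b_i(r\la_i+r-b_i)}$. If $\St_b(R)$
is nonempty, then also\, $q^{\sum_i\max(b_i,\,r\la_i)}\ll q^{r\de}$.
\end{proposition}

{\it Proof.}
Let $v\in U$. If $L\in\St_b(R)$ contains $v\,\oo^r$, then it contains
$vR^r$. The module $\Om/vR^r$ has the submodule
$v\Om/vR^r\simeq(\OO/R)^r$ of colength $\kappa(v)$. Hence its profile
$(\mu_i)$ satisfies
$$
\mu_i\ge r\la_i,\qquad \textstyle\sum_i(\mu_i-r\la_i)=\kappa(v).
$$
By (\ref{birk}), the number of such $L$ is at most
$4^Nq^{N\kappa(v)}q^{\sum b_i(r\la_i-b_i)}$. Lemma \ref{lem:red} gives
the first claim. If $\St_b(R)\ne\emptyset$, then such an $L$ exists for
some $v\in U$. For this $v$ we have $\max(b_i,r\la_i)\le\mu_i$, which
gives the second claim. \sq

\medskip
{\bf Isomorphism classes.}
Every $R$-lattice of rank $r$ is isomorphic to a member of $\St(R)$,
since $\OO$ is a principal ideal ring. The isomorphism classes are the
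orbits of $\A^*=GL_r(\OO)$ on $\St(R)$. Let $\gen_r(R)$ be their
number, and $\End L=\{s\in\A\mid sL\subset L\}$.

The volume of $\A^*$ is at least $4^{-n}$, and the stabilizer of $L$ is
contained in $\End L$. So the orbit of $L$ has at least
$4^{-n}|\A/\End L|$ elements, and
\begin{equation}\label{orbits}
\gen_r(R)\ \le\ 4^n\sum_{L\in\St(R)}|\A/\End L|^{-1}.
\end{equation}

\subsection{\bf Rank one}

\begin{corollary}\label{cor:rankone}
Let $r=1$.

(i) One has\, $|\St(R)|\ll(\de+1)^n\,q^{\beta_n\de}$.

(ii) The number of isomorphism classes of $L\in\St(R)$ with $\End L=R$
is\, $\ll(\de+1)^n\,q^{(\beta_n-1)\de}$.
\end{corollary}

{\it Proof.}
For all integers $b$, one has
$b(\la+1-b)\le\lfloor(\la+1)^2/4\rfloor=\sum_{j=1}^{\la}\lceil j/2\rceil$.
The summands are non-decreasing, and their mean is $\beta_n$ when
$\la=n-1$. So the sum is at most $\beta_n\la$ for $0\le\la\le n-1$.
Proposition \ref{prop:count} now gives (i). In (ii), each orbit has at
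least $4^{-n}q^\de$ elements. \sq

\medskip
{\bf Example.}
Let $\OO=\oo^4$ and $R=\oo+\pi\OO$, so that $\de=3$. Then $\St(R)$ is
the set of subspaces of $\F_q^4$ contained in no coordinate hyperplane.
Their number is $q^4+3q^3-4q^2+q$, and $\beta_4\de=4$.

\section{\sc Endomorphisms of lattices}\label{sec:end}

In this section $n\ge40000\,r$ and $d=\lfloor N/5\rfloor$, so that
$N/6\le d\le N/5$. We fix a profile $b$. The indices $i$ with
$d\le b_i\le N-d$ form an interval $a\le i<a+w$, which we call the
{\sf\em window} of $b$. It may be empty, and then $w=0$. Let
$$
\overline{\A}=\A/(\oo+\pi^w\A).
$$
This is a free $\oo/\pi^w$-module of rank $nr^2-1$. For a lattice $L$,
let $Z(L)$ be the image of $\End L$ in $\overline\A$. Then
\begin{equation}\label{endZ}
|\A/\End L|^{-1}\le q^{-(nr^2-1)w}\,|Z(L)|.
\end{equation}

\subsection{\bf One endomorphism}
For $u\in\overline\A$, let $t(u)$ be the least length of the image of
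$\tilde u$ acting on $\Om/\pi^w\Om$, over all representatives
$\tilde u\in\A$ of $u$. Choose $L$ uniformly among all lattices of
profile $b$. Let $P(u)$ be the probability that $L$ is standard and
$u\in Z(L)$.

\begin{proposition}\label{prop:one}
One has\, $P(u)\ll(w+1)^{O(1)}\,q^{-16\,r\,t(u)}$.
\end{proposition}

{\it Proof.}
We may assume that $u\ne0$. Let $t=t(u)$, and let $\pi^e$ generate the
annihilator of $u$, where $1\le e\le w$. Then $u$ has a representative
$$
\tilde u=\pi^{w-e}u',\qquad u'\in\A\setminus(\oo+\pi\A).
$$
Its image on $\Om/\pi^w\Om$ has length at most $Ne$. Adding a scalar
not divisible by $\pi^{w-e}$ makes this length greater than $Ne$. So we
can choose $u'$ such that $\tilde u$ realizes the minimum $t$.

Let $B=\oo/\pi^e$ and $M=\Om/\pi^e\Om$. Then
\begin{equation}\label{pencil}
\ell\bigl((\alpha+\beta u')M\bigr)\ge t
\quad\text{for all unimodular }(\alpha,\beta)\in B^2.
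\end{equation}
If $\beta$ is a unit, this follows from the definition of $t$.
Otherwise $\alpha+\beta u'$ is invertible.

We will prove two estimates, the second one with $J=200\,r$:
\begin{align}
P(u)&\ll q^{-d(e-t/n)},\label{est1}\\
P(u)&\ll(e+1)^J\,q^{-(d/N)\,J\,(t-Je)}.\label{est2}
\end{align}
They imply the claim. Indeed, if $t\le ne/100$, then
$d(e-t/n)\ge\frac{nr}{6}\cdot\frac{99t}{n}\ge16rt$. If $t>ne/100$, then
$Je\le t/2$ because $n\ge40000\,r$, and so
$\frac dNJ(t-Je)\ge\frac{100}{6}\,rt\ge16rt$.

\medskip
{\bf Proof of (\ref{est1}).}
The lattice $L'=L+\pi^w\Om$ is uniformly distributed among those of
profile $b'=(b_0,\ldots,b_{w-1},0,\ldots)$. Note that $b_i\ge d$ for
$i<w$. In the event that defines $P(u)$, the lattice $L'$ is standard
and $\tilde u$-invariant. We apply Lemma \ref{lem:red} to the set
$\mathcal X$ of all standard $\tilde u$-invariant lattices of profile
$b'$.

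Fix $v\in U$ and let $\kappa=\kappa(v)$. If a member of $\mathcal X$
contains $v\,\oo^r$, then it contains
$$
Q=Q^0+\tilde u\,v\,\oo^r,\quad\text{where }\
Q^0=v\,\oo^r+\pi^w\Om.
$$
Let $y=\ell(Q/Q^0)$. Then $\pi^y\tilde uv\equiv vC\pmod{\pi^w\A}$ for
some $C\in M_r(\oo)$. Let $c\le w$ be maximal such that $\pi^c$ divides
$C$. Multiplying the congruence on the right by
$\pi^\kappa v^{-1}\in\A$ shows that $\pi^c$ divides
$\pi^{y+\kappa}\tilde u$. Hence $w-c\ge e-y-\kappa$.

On $\Om/\pi^w\Om$, the image of $C$ has length at least $n(w-c)$,
because its entries are in $\oo$. The kernel of $v$ has length at most
$\kappa$, and the image of $vC$ lies in that of $\tilde u$. Therefore
$t\ge n(e-y-\kappa)-\kappa$, which gives
\begin{equation}\label{ybound}
y\ge e-t/n-2\kappa.
\end{equation}

Let $\mu^0$ and $\mu$ be the profiles of $Q^0$ and $Q$. Since
$Q^0/\pi^w\Om$ has $r$ generators and length at least $rw-\kappa$, we
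have $\mu^0_i\ge N-r$ for $i<w$, and $\sum\mu_i^0\le(N-r)w+\kappa$.
Also, $\mu_i\le\mu_i^0$ and $\sum(\mu^0_i-\mu_i)=y$. Hence
$$
\textstyle\sum_{i<w}b_i\mu_i\ \le\ \sum_{i<w}b_i(N-r)+N\kappa-dy.
$$
Now (\ref{birk}), (\ref{ybound}) and Lemma \ref{lem:red} give
$$
|\mathcal X|\ll q^{\sum_{i<w}b_i(N-b_i)}\,q^{-d(e-t/n)}.
$$
Dividing by $T_{b'}$ and using (\ref{total}), we obtain (\ref{est1}).

\medskip
{\bf Proof of (\ref{est2}).}
Write $L=\bigoplus_j\pi^{c_j}\oo\,x_j$, where $x_1,\ldots,x_N$ is a
Haar-random $\oo$-basis of $\Om$. Here $c_1\le\cdots\le c_N$ are
determined by $b_i=|\{j\mid c_j>i\}|$. Let $\xi_1,\ldots,\xi_N$ be the
dual basis. By the definition of the window, $c_j\le a$ for $j\le d$,
and $c_l\ge a+w$ for $l>N-d$. For such $j$ and $l$, every $s\in\End L$
satisfies $\xi_l(sx_j)\in\pi^w\oo$, and so does every
$s\in\oo+\pi^w\A$. Since $J\le d$, the condition $u\in Z(L)$ implies
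\begin{equation}\label{corner}
\xi_l(u'x_j)=0\ \text{ in } B\quad\text{for }\ j\le J,\ \ l>N-d.
\end{equation}

Consider all systems of $J$ vectors in $M$ and $d$ linear forms
$M\to B$. Call a system {\sf\em good} if the vectors are part of a
basis of $M$, the forms are part of a basis of its dual, and the forms
vanish on the vectors. The good systems form one $GL_N(B)$-orbit, so
the system in (\ref{corner}) is uniformly distributed among them. Their
proportion among all systems is at least $q^{-Jde}/16$.

A uniformly random form vanishes on a submodule $W\subset M$ with
probability $1/|W|$. Therefore
\begin{equation}\label{iid}
P(u)\le16\,q^{Jde}\ \E\,|W_J|^{-d}\quad\text{for}\quad
W_j=\sum_{i\le j}\bigl(Bx_i+Bu'x_i\bigr),
\end{equation}
where $x_1,\ldots,x_J$ are now independent and uniform in $M$.

Fix $x_1,\ldots,x_j$ for some $0\le j<J$, and let $x=x_{j+1}$. In a
suitable basis of $B^2$, the module of relations
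$$
K=\{(\alpha,\beta)\in B^2\mid(\alpha+\beta u')x\in W_j\}
$$
is $\pi^{\eta}B\oplus\pi^{e-\sigma}B$, where
$0\le\eta\le e-\sigma\le e$. Since $W_{j+1}/W_j\simeq B^2/K$, we have
$$
q^{de}\,|W_{j+1}/W_j|^{-d}=q^{d(\sigma-\eta)}.
$$
We estimate the random variables $\sigma$ and $\eta$ separately.

First, $\pi^{e-\sigma}x\in W_j$, and $W_j$ has $2j$ generators. So
$\sigma=k$ with probability at most $q^{-(N-2j)k}$. Since $2d+2J\le N$,
we obtain $\E\,q^{2d\sigma}\le e+1$.

Second, $\pi^\eta(\alpha+\beta u')x\in W_j$ for some unimodular pair
$(\alpha,\beta)$. There are at most $2q^e$ such pairs up to units. For
each of them, the vector $\pi^k(\alpha+\beta u')x$ is uniform in a
module of length at least $t-Nk$, by (\ref{pencil}). Also,
$|W_j|\le q^{2je}$. So $\eta=k$ with probability at most
$$
\min\bigl(1,\ 2q^{(2j+1)e+Nk-t}\bigr)\ \le\
2\,q^{(2d/N)\left((2j+1)e+Nk-t\right)}.
$$
This gives $\E\,q^{-2d\eta}\le2(e+1)\,q^{(2d/N)((2j+1)e-t)}$.

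By the Cauchy--Schwarz inequality,
$$
\E\,q^{d(\sigma-\eta)}\le2(e+1)\,q^{(d/N)((2j+1)e-t)}
$$
for any fixed $x_1,\ldots,x_j$. We apply this in (\ref{iid})
successively for $j=J-1,\ldots,0$. Since $\sum_{j<J}(2j+1)=J^2$, the
result is (\ref{est2}). \sq

\subsection{\bf The eighth moment}

\begin{corollary}\label{cor:moment}
Summing over all standard lattices of profile $b$,
$$
\textstyle\sum_L|Z(L)|^8\ \ll\ (w+1)^{O(1)}\,q^{\sum_i b_i(N-b_i)}.
$$
\end{corollary}

{\it Proof.}
Apply (\ref{birk}) over each ring $\OO_j$. It shows that $\Om/\pi^w\Om$
has $\ll(w+1)^{O(1)}q^{rt}$ $\OO$-submodules of length at most $t$. At
most $q^{rt}$ matrices have all their columns in a given such
submodule. Hence
$$
|\{u\in\overline\A\mid t(u)\le t\}|\ll(w+1)^{O(1)}q^{2rt}.
$$
The sum in question counts the tuples $(L,u_1,\ldots,u_8)$ with all
$u_i\in Z(L)$. So it is at most
$T_b\sum_{u_1,\ldots,u_8}\min_iP(u_i)$. Group the terms according to
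$t=\max_it(u_i)$, where $0\le t\le Nw$. By Proposition \ref{prop:one},
each $t$ contributes $\ll(w+1)^{O(1)}q^{16rt}q^{-16rt}$ to the last
sum. It remains to use (\ref{total}). \sq

\subsection{\bf Counting isomorphism classes}

\begin{theorem}\label{thm:local}
Let $n\ge40000\,r$. For any $\oo$-subalgebra $R\subset\OO$ of colength
$\de$,
$$
\gen_r(R)\ll(\de+1)^{O(1)}\,q^{\gamma_{n,r}\,\de}.
$$
\end{theorem}

{\it Proof.}
Write $\gamma=\gamma_{n,r}$. Fix $b$ with $\St_b(R)\ne\emptyset$; its
window has length $w\le\de$. Let $\mu_i=\max(b_i,r\la_i)$, so that
$b_i\le\mu_i\le N-r$. By (\ref{endZ}), H\"older's inequality,
Proposition \ref{prop:count} and Corollary \ref{cor:moment},
\begin{align}
\sum_{L\in\St_b(R)}|\A/\End L|^{-1}
&\le q^{-(nr^2-1)w}\,|\St_b(R)|^{7/8}
\Bigl(\sum_L|Z(L)|^8\Bigr)^{1/8}\notag\\
&\ll(\de+1)^{O(1)}\,q^{\sum_i\phi(b_i,\mu_i)-(nr^2-1)w},
\label{holder}
\end{align}
where $\phi(x,\mu)=x\bigl(\frac78(\mu+r)+\frac18N-x\bigr)$.

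We claim that, for integers $0\le x\le\mu\le N-r$,
\begin{equation}\label{phi}
\phi(x,\mu)\ \le\ \frac{\gamma\,\mu}{r}+
\begin{cases}nr^2-1&\text{if }\ d\le x\le N-d,\\
0&\text{otherwise.}\end{cases}
\end{equation}
Both sides are affine in $\mu$, so it suffices to check the two
endpoints. From (\ref{gamma}) we have $\gamma(n-1)\ge N^2/4-nr^2$, and
hence $\gamma\ge r^2(n-4)/4$.

For $\mu=x$, we have $\phi\le x\,r(n+7)/8\le\gamma x/r$.

For $\mu=N-r$, we have $\phi=x(N-x)$ and $\gamma\mu/r=\gamma(n-1)$. In
all cases,
$$
x(N-x)\le\lfloor N^2/4\rfloor=\gamma(n-1)+nr^2-1.
$$
If $x<d$ or $x>N-d$, then $x(N-x)\le4N^2/25\le\gamma(n-1)$. This proves
(\ref{phi}).

Exactly $w$ of the numbers $b_i$ fall under the first case of
(\ref{phi}). So the power of $q$ in (\ref{holder}) is at most
$q^{(\gamma/r)\sum\mu_i}$. This is $\ll q^{\gamma\de}$ by the second
claim of Proposition \ref{prop:count}. Summing over $b$ in
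(\ref{orbits}) completes the proof. \sq

\section{\sc Orders in number fields}

\subsection{\bf Main results}
From now on, $R$ is an order in a number field $E$ of degree $n\ge2$.
We call the exponent of $\ind R$ or $|\disc R|$ in an estimate
{\sf\em optimal for $E$} if the estimate with any smaller exponent fails
for the orders of $E$, even with a constant depending on $E$.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $\ep>0$ and $\beta_n=\lfloor n^2/4\rfloor/(n-1)$.

(i) One has\, $\hh(R)\ll_{n,\ep}h_E\,(\ind R)^{\beta_n+\ep}$.

(ii) One has\, $\hh(R)\ll_{n,\ep}|\disc R|^{\beta_n/2+\ep}$.

(iii) The number of genera of fractional ideals with multiplier ring
exactly $R$ is\, $\ll_{n,\ep}(\ind R)^{\beta_n-1+\ep}$.

\noindent
The exponents $\beta_n$, $\beta_n/2$ and $\beta_n-1$ are optimal for
every $E$.
\end{theorem}

\begin{theorem}\label{thm:ranks}
Let $r\ge1$, $n\ge40000\,r$ and $\ep>0$, and let $\gamma_{n,r}$ be as
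in (\ref{gamma}).

(i) One has\, $\gen_r(R)\ll_{n,r,\ep}(\ind R)^{\gamma_{n,r}+\ep}$.

(ii) One has\,
$\hh_r(R)\ll_{n,r,\ep}h_E\,(\ind R)^{\gamma_{n,r}+1+\ep}$.

\noindent
The exponents $\gamma_{n,r}$ and $\gamma_{n,r}+1$ are optimal for
every $E$.
\end{theorem}

\subsection{\bf Proof of the upper bounds}
Let $R_p=R\otimes\Z_p$, $\OO_p=\OO_E\otimes\Z_p$ and
$\ind R=\prod_pp^{\de_p}$. A lattice in $E^r$ is determined by its
completions, which can be changed freely at finitely many primes. If
$\de_p=0$, then $|\St(R_p)|=1$. For any constant $C$, the divisor bound
gives
\begin{equation}\label{divisor}
\textstyle\prod_{p\,\mid\,\ind R}\,C(\de_p+1)^C\ll_{C,\ep}(\ind R)^\ep.
\end{equation}

The number of genera is the product of the local numbers of isomorphism
classes, with or without a condition on the multiplier ring. So Theorem
\ref{thm:main},(iii) follows from Corollary \ref{cor:rankone},(ii), and
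Theorem \ref{thm:ranks},(i) follows from Theorem \ref{thm:local}.

Fix representatives $\mathfrak a$ of the ideal classes of $\OO_E$.
Every ideal class of $R$ contains some $L$ such that $\OO_EL$ is one of
them. Since $\mathfrak a$ is locally principal, there are
$\prod_p|\St(R_p)|$ such $L$ for each $\mathfrak a$. Thus
$\hh(R)\le h_E\prod_p|\St(R_p)|$, which is the inequality of
\cite{CHL1}. Corollary \ref{cor:rankone},(i) and (\ref{divisor}) give
Theorem \ref{thm:main},(i). Part (ii) follows from Landau's bound for
$h_E$, since $\disc R=(\ind R)^2\disc E$ and $\beta_n\ge1$.

Finally, let $L$ be an $R$-lattice of rank $r$, and let $\mathbb A$ be
the ring of finite adeles of $E$. The classes in the genus of $L$
correspond to the double cosets
$GL_r(E)\backslash GL_r(\mathbb A)/\prod_p\operatorname{Aut}L_p$. By
strong approximation, $SL_r(E)$ is dense in $SL_r(\mathbb A)$. So the
determinant identifies these double cosets with
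$E^*\backslash\mathbb A^*/\prod_p\det\operatorname{Aut}L_p$.

The group $\det\operatorname{Aut}L_p$ contains the $r$-th powers of all
units of $R_p$, and it equals $\OO_p^*$ if $\de_p=0$. Hence the genus
has at most
$$
h_E\prod_{p\,\mid\,\ind R}[\OO_p^*:(\OO_p^*)^r]\ [\OO_p^*:R_p^*]
$$
classes. The first index is bounded in terms of $n$ and $r$. The second
is at most $2^np^{\de_p}$, because $R_p$ has at most $n$ maximal
ideals. So each genus has $\ll h_E(\ind R)^{1+\ep}$ classes, and
Theorem \ref{thm:ranks},(ii) follows from (i). \sq

\subsection{\bf Proof of optimality}
The following construction works for all $n\ge2$ and $r\ge1$. Let $m$
be a product of distinct, sufficiently large primes that split
completely in $E$. We take
$$
R=\Z+m\OO_E,\qquad \ind R=m^{n-1}.
$$
For each $p\mid m$, choose a subspace
$V_p\subset(\OO_E/p)^r=(\F_p^r)^n$ of dimension $\lfloor N/2\rfloor$
that projects onto each of the $n$ factors. Since
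$\lfloor N/2\rfloor\ge r$, this condition fails for a proportion
$O(1/p)$ of all subspaces. So there are at least
$\frac12p^{\lfloor N^2/4\rfloor}$ choices. The preimage
$L\subset\OO_E^r$ of $\prod_pV_p$ is an $R$-lattice, and
$\OO_EL=\OO_E^r$.

\medskip
{\bf Genera.}
Take $m=p$ and let $p\to\infty$. Two of these lattices lie in one genus
only if the subspaces $V_p$ lie in one orbit of
$GL_r(\F_p)^n/\F_p^*$. This group has at most $2p^{nr^2-1}$ elements.
Therefore $\gen_r(R)\ge\frac14(\ind R)^{\gamma_{n,r}}$.

For $r=1$, we may restrict to the row spaces of matrices $(I\mid Y)$
where all entries of $Y$ are nonzero. There are
$(p-1)^{\lfloor n^2/4\rfloor}$ of them. A diagonal matrix that
preserves such a subspace is scalar, so the multiplier ring of $L$ is
exactly $R$. This proves optimality in Theorem \ref{thm:main},(iii).

\medskip
{\bf Isomorphism classes.}
Let $k$ be a common multiple of the numbers $p-1$ for $p\mid m$. The
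group $\OO_E^*$ has at most $n$ generators, so its image in
$(\OO_E/m)^*$ has at most $k^n$ elements. Hence the image of
$GL_r(\OO_E)$ modulo $m$ has at most $k^nm^{n(r^2-1)}$ elements. Any
isomorphism between two of our lattices belongs to $GL_r(\OO_E)$. If
$\omega(m)$ is the number of prime factors of $m$, we obtain
\begin{equation}\label{lower}
\hh_r(R)\ \ge\
\frac{m^{\lfloor N^2/4\rfloor-n(r^2-1)}}{2^{\omega(m)}\,k^n}
=\frac{(\ind R)^{\gamma_{n,r}+1}}{2^{\omega(m)}\,k^n}.
\end{equation}
Here $2^{\omega(m)}=m^{o(1)}$, so it remains to make $k$ small compared
with $m$.

Fix an integer $D\ge1$, and let $E'$ be the Galois closure of
$E(e^{2\pi i/D})$ over $\Q$. Let $m$ be the product of all sufficiently
large primes $p\le x$ that split completely in $E'$. They satisfy
$p\equiv1\pmod D$, so we can take
$$
k=D\cdot\operatorname{lcm}\bigl(1,2,\ldots,\lfloor x/D\rfloor\bigr).
$$
As $x\to\infty$, the prime number theorem gives $\log k\sim x/D$, and
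the prime ideal theorem gives $\log m\sim x/[E':\Q]$. Thus
$$
\lim_{x\to\infty}\frac{\log k}{\log m}=\frac{[E':\Q]}{D}
\le n!\,\frac{\varphi(D)}{D}.
$$
The right-hand side is arbitrarily small when $D$ is the product of the
first sufficiently many primes. By (\ref{lower}), no exponent smaller
than $\gamma_{n,r}+1$ is possible for $\hh_r$.

For $r=1$ this exponent is $\beta_n$. Since $E$ is fixed and
$\disc R=(\ind R)^2\disc E$, the exponent $\beta_n/2$ is optimal as
well. This completes the proofs of Theorems \ref{thm:main} and
\ref{thm:ranks}. \sq

\end{document}
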